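\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{Fast and exact quantum Fourier transforms from degenerate circulant Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantum Fourier transform on $N=2^r$ states, with all its phases and in the natural order, is produced by $O(r)$ adiabatic passages between diagonal and circulant Hamiltonians. The relevant gaps do not depend on $N$, and the result depends on the matrix elements only through the signs of certain level splittings. With Hamiltonians of bounded norm, an error $\epsilon$ is reached in time $O(r\log^4(r/\epsilon))$, whereas the adiabatic condition for the earlier circulant schemes demands a time of order $N$ at least. Two spectator qubits are necessary and sufficient for the exact transform in this model. Without them, $r$ passages give the transform up to phases and bit reversal.
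\end{abstract}

\maketitle

\section{Introduction}

The quantum Fourier transform (QFT) converts phases into populations in phase estimation, order finding and Shor's factorization \cite{NC,Shor}. Its standard circuit on $r$ qubits contains $O(r^2)$ controlled-phase gates, and much smaller or shallower approximate circuits are known \cite{Coppersmith,CW,Linear}. Proposals for direct implementation include optical networks \cite{Barak} based on the Cooley-Tukey algorithm \cite{CT}, adiabatic versions of the individual gates \cite{Hen}, and a single stage of coupled waveguides between phase shifters \cite{Barriga}. In these implementations, angles or pulse areas must be set to prescribed values.

Torosov and Vitanov \cite{TV}, following Unanyan \emph{et al.} \cite{Unanyan}, replaced this calibration by symmetry. They connect a nondegenerate diagonal Hamiltonian adiabatically to a nondegenerate circulant one, whose eigenvectors are the Fourier modes regardless of its elements. The method has since been developed for two \cite{IV} and three \cite{Yachi} interacting qubits. As noted in Ref.~\cite{SL}, its run time was not analyzed.

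This approach has two drawbacks. The first is speed. Among $N$ eigenvalues of a Hamiltonian $H$, some pair is separated by at most $2\norm{H}/(N-1)$. The adiabatic condition of Ref.~\cite{TV} then requires a duration $T\gg N/\norm{H}$, which is exponential in the number of qubits. The second is that the columns of the QFT appear with adiabatic phases, and possibly permuted. In Ref.~\cite{IV} the phases are tuned by adjusting the detunings, which brings calibration back, and a factor $-i$ in one column survives because of a constraint on the determinant.

In this paper we remove both drawbacks for all $N=2^r$. The single passage is replaced by a chain of passages between highly \emph{degenerate} diagonal and circulant Hamiltonians, in each of which a symmetry splits the dynamics into two-state problems. We prove the following.

(i) A chain of $r$ passages gives the QFT up to phases and bit reversal, which is the kind of transformation obtained in Ref.~\cite{TV}, in time $O(r\log^2(r/\epsilon))$.

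(ii) With two spectator qubits, $34(r+2)$ composite passages give the QFT itself in time $O(r\log^4(r/\epsilon))$. No energy, coupling strength or pulse area has to be known.

(iii) For $N\ge4$, no sequence of such passages has the exact QFT as its holonomy if there are fewer than two spectators.

Here $\epsilon$ is the error in operator norm. The bounds are uniform over symmetry-preserving parameter errors of finite size, e.g.\ $50\%$, independent of $N$.

Several of our tools are known. The intermediate states are Zak states \cite{Zak}, which underlie the fast Fourier transform \cite{AT} and the qubits defined by modular variables \cite{Ketterer}. Interpolation between anticommuting operators is standard in holonomic computation \cite{OBL,BF}, and a bit-by-bit reduction to two-state problems is used in the adiabatic phase estimation of Ref.~\cite{SL}, which bypasses the QFT. We also use Bluestein's factorization \cite{Bluestein}, which enters Ref.~\cite{Barriga} with calibrated phases. The new element is that every phase of the QFT is generated geometrically and is fixed by symmetry.

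\section{Background}

\paragraph*{Fourier modes.}
Consider a ring of $M=2^m$ levels $\ket{x}$, with $x$ taken modulo $M$. Let $\omega=e^{2\pi i/M}$, $X\ket{x}=\ket{x+1}$ and $Z\ket{x}=\omega^x\ket{x}$. The columns of the QFT are
\begin{equation}
\ket{\tilde p}=F_M\ket{p}=M^{-1/2}\sum_x\omega^{xp}\ket{x}.
\end{equation}
We write $x=\sum_{i=0}^{m-1}2^ix_i$ and denote by $R$ the reversal of the $m$ bits. We set $\hbar=1$.

\paragraph*{Circulant matrices.}
The circulant $C=\sum_nc_nX^n$ has eigenvectors $\ket{\tilde p}$ and eigenvalues $\lambda(p)=\sum_nc_n\omega^{-np}$. If $\ell$ divides $M$, then $\lambda$ has period $M/\ell$ exactly when $C$ couples only levels whose distance is a multiple of $\ell$.

\paragraph*{Zak states.}
For $j=0,\ldots,m$ define
\begin{equation}
\ket{x,p}_j=2^{-j/2}\sum_{n=0}^{2^j-1}e^{2\pi inp/2^j}\ket{x+2^{m-j}n}.
\end{equation}
This state contains only levels congruent to $x$ modulo $2^{m-j}$, and only Fourier modes congruent to $p$ modulo $2^j$. Other representatives of these residues give the same state up to a phase. The distinct states therefore form an orthonormal basis, which we call the Zak basis of order $j$. The extreme cases are
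\begin{equation}\label{ends}
\ket{x,p}_0=\ket{x},\qquad \ket{x,p}_m=\omega^{-xp}\ket{\tilde p}.
\end{equation}
For $j<m$ put $k=2^j$ and $\ell=2^{m-1-j}$. Separating even and odd $n$ gives
\begin{subequations}\label{butterfly}
\begin{gather}
\ket{x,p}_{j+1}=\frac{e_1+e_2}{\sqrt2},\quad
\ket{x,p+k}_{j+1}=\frac{e_1-e_2}{\sqrt2},\\
e_1=\ket{x,p}_j,\qquad e_2=\omega^{\ell p}\ket{x+\ell,p}_j .
\end{gather}
\end{subequations}

\paragraph*{Triangular permutations.}
A permutation $\alpha$ of the labels is called triangular (an invertible T-function \cite{KS}) if each bit $\alpha(x)_i$ equals $x_i$ plus a function of $x_0,\ldots,x_{i-1}$, modulo 2. These permutations form a group. It contains $x\mapsto x+1$ and every controlled-NOT from a lower to a higher bit. It also contains $x\mapsto x+2x^2+c$ for integer $c$, because changing $x$ by $2^i$ changes $2x^2$ by a multiple of $2^{i+1}$.

\section{Design of the Hamiltonian}

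\paragraph*{A single passage.}
A passage of order $j$ is a Hamiltonian $H(s)=D(s)+C(s)$, $0\le s\le1$, where $D$ is real diagonal with elements $d(x,s)$ and $C$ is Hermitian circulant with eigenvalues $\lambda(p,s)$. We impose the symmetry
\begin{equation}\label{symmetry}
d(x+2\ell,s)=d(x,s),\quad \lambda(p+2k,s)=\lambda(p,s).
\end{equation}
Thus the energies repeat with period $2\ell$, and the couplings span multiples of $\ell$. The splittings that matter are
\begin{subequations}
\begin{align}
\delta(x,s)&=\tfrac12[d(x,s)-d(x+\ell,s)],\\
\gamma(p,s)&=\tfrac12[\lambda(p,s)-\lambda(p+k,s)].
\end{align}
\end{subequations}
Choose sign patterns $a(x)=-a(x+\ell)=\pm1$ and $b(p)=-b(p+k)=\pm1$. We call the passage \emph{admissible} if, for all $x$, $p$ and $s$,

(a) $a(x)\delta(x,s)\ge0$ and $b(p)\gamma(p,s)\ge0$;

(b) $\gamma$ vanishes with all its derivatives at $s=0$, and so does $\delta$ at $s=1$;

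(c) $E=(\delta^2+\gamma^2)^{1/2}\ge\Delta$;

(d) $|\partial_s^ld|,\,|\partial_s^l\lambda|\le\Gamma^{l+1}(l!)^2$ for all $l\ge0$.

\noindent The positive constants $\Delta$ and $\Gamma$ are fixed, and all constants in the run times below depend only on them. Note that $\norm{H}\le2\Gamma$.

Let
\begin{equation}
A=\sum_xa(x)\ket{x}\bra{x},\qquad B=\sum_pb(p)\ket{\tilde p}\bra{\tilde p}.
\end{equation}
An admissible example, of the form used in Ref.~\cite{TV}, is
\begin{equation}\label{example}
H(s)=f(s)(A+A')+g(s)(B+B'),
\end{equation}
with $g(s)=f(1-s)=e^{-1/s}$. The errors $A'$ and $B'$ may be any Hermitian diagonal and circulant matrices of norm at most $1/2$ that obey Eq.~\eqref{symmetry}.

The pairs $e_1,e_2$ of Eq.~\eqref{butterfly}, with $0\le x<\ell$ and $0\le p<k$, span $M/2$ orthogonal planes. By Eq.~\eqref{symmetry}, $e_1$ and $e_2$ are eigenvectors of $D$ with eigenvalues $d(x)$ and $d(x+\ell)$. Likewise $e_1\pm e_2$ are eigenvectors of $C$ with eigenvalues $\lambda(p)$ and $\lambda(p+k)$. Every plane is therefore invariant, and in it
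\begin{equation}\label{block}
H=h+\delta\,\sigma_z+\gamma\,\sigma_x ,
\end{equation}
where $h(s)$ is a scalar, $A=a(x)\sigma_z$ and $B=b(p)\sigma_x$. Degeneracies between different planes are harmless, and the gap inside each plane is at least $2\Delta$.

The Hamiltonian \eqref{block} is \emph{real} for all parameter values. Its axis turns through a right angle from $A$ to $B$ within the $zx$ plane. The adiabatic holonomy, i.e.\ the adiabatic propagator without the dynamical phases, is therefore
\begin{equation}\label{V}
V=(1+BA)/\sqrt2 .
\end{equation}
It depends on the sign patterns alone. By Eq.~\eqref{butterfly},
\begin{equation}\label{rule}
V\ket{x,p}_j=\ket{x,p}_{j+1}\quad\text{if}\quad a(x)=b(p).
\end{equation}

\paragraph*{A sweep.}
Take triangular permutations $\alpha$ and $\beta$, and apply the passages $j=0,1,\ldots,m-1$ in this order, with
\begin{equation}\label{signs}
a_j(x)=(-1)^{\alpha(x)_{m-1-j}},\quad b_j(p)=(-1)^{\beta(p)_j}.
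\end{equation}
Triangularity guarantees $a_j(x+\ell)=-a_j(x)$ and $b_j(p+k)=-b_j(p)$. For each $x$ there is exactly one $p$ with $\beta(p)=R\alpha(x)$, and this pair satisfies $a_j(x)=b_j(p)$ for all $j$. By Eqs.~\eqref{ends} and \eqref{rule}, the holonomy of the sweep is
\begin{equation}\label{W}
W(\alpha,\beta)\ket{x}=\omega^{-xp}\ket{\tilde p},\qquad \beta(p)=R\alpha(x).
\end{equation}
In particular, if $\alpha$ and $\beta$ are the identity, written $1$, then $W(1,1)$ is the QFT with bit-reversed input and with known column phases.

\section{Nonadiabatic corrections}

For real $\tau$, let $U(\tau)$ be the propagator of $i\partial_s\psi=\tau H(s)\psi$ over $[0,1]$. It describes a passage of duration $|\tau|$ with Hamiltonian $\mathrm{sgn}(\tau)H$. We need an adiabatic estimate that also controls the phases.

\emph{There is a constant $K=K(\Delta,\Gamma)\ge1$ such that, for every admissible passage of order $j$, every integer $n\ge1$ and all $|\tau|\ge Kn^2$,}
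\begin{equation}\label{adiabatic}
\norm{U(\tau)-Ve^{i\Theta(\tau)}}\le K2^{-n}.
\end{equation}
\emph{Here $\Theta(\tau)$ is diagonal in the Zak basis of order $j$. Each of its eigenvalues is a real multiple of $\tau$ plus $\vartheta(1/\tau)$, where $\vartheta$ is an odd real polynomial with $|\vartheta(u)|\le K$ for complex $|u|\le1/(Kn^2)$.}

The derivation is a superadiabatic iteration of the kind used by Nenciu \cite{Nenciu}. It suffices to treat one plane. We pick its representatives $x,p$ so that $a(x)=b(p)=1$, and we drop $h$, which contributes the phase $-\tau\int h$. Write $\delta=E\cos\theta$ and $\gamma=E\sin\theta$, so that $\theta(0)=0$ and $\theta(1)=\pi/2$. The substitution $\psi=e^{-i\theta\sigma_y/2}\chi$ gives
\begin{equation}\label{chi}
\chi_1'=-i\tau E\chi_1+\kappa\chi_2,\quad \chi_2'=i\tau E\chi_2-\kappa\chi_1 .
\end{equation}
By condition (b), the coupling $\kappa=\theta'/2=(\delta\gamma'-\gamma\delta')/(2E^2)$ vanishes with all its derivatives at both ends.

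We use the norms
\begin{equation}
\norm{y}_\rho=\sum_{l\ge0}\frac{\rho^l}{(l!)^2}\sup_s|y^{(l)}(s)| .
\end{equation}
They are submultiplicative by the Leibniz rule. Since $(l+1)^2z^l\le(1-\sqrt z)^{-2}\le4(1-z)^{-2}$ for $0\le z<1$,
\begin{equation}\label{derivative}
\norm{y'}_{\rho'}\le\frac{4\rho}{(\rho-\rho')^2}\norm{y}_\rho\qquad(\rho'<\rho).
\end{equation}
By condition (d), $\delta$ and $\gamma$ have uniformly bounded norms at $\rho=1/(2\Gamma)$. Hence $y=1-E^2/(2\Gamma^2)$ satisfies $\norm{y}_\rho\le1-\Delta^2/(2\Gamma^2)+O(\rho)$, and the binomial series for $(1-y)^{-1/2}$ converges for small $\rho$. We can thus fix $\rho$ and $G$, depending only on $\Delta$ and $\Gamma$, such that $\norm{1/E}_\rho$, $\norm{\kappa}_\rho$ and $\sup E$ are at most $G$.

Put $u=1/\tau$ and define
\begin{equation}
w_0=0,\qquad w_{q+1}=\frac{u}{2iE}\left[w_q'+\kappa(1+w_q^2)\right].
\end{equation}
Each $w_q$ is a polynomial in $u/i$ whose coefficients are real functions vanishing with all derivatives at both ends. Let $\rho_q=\rho[1-q/(2n)]$. Take complex $|u|\le1/(Kn^2)$ with $K\ge2G(8/\rho+G)$. Then
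\begin{equation}\label{contraction}
\norm{w_{q+1}-w_q}_{\rho_q}\le2^{-q-1}|u|G^2,\quad 0\le q\le n.
\end{equation}
For $q=0$ this is immediate. If it holds below $q$, then $w_q$ and $w_{q-1}$ have $\rho_{q-1}$-norms at most 1. By Eq.~\eqref{derivative}, the next difference is then bounded by the previous one times $|u|G(8n^2/\rho+G)\le1/2$, which completes the induction.

For real $u$ consider
\begin{equation}
\hat\chi(s)=\begin{bmatrix}1\\ w_n\end{bmatrix}\exp\int_0^s(\kappa w_n-i\tau E)\,ds' .
\end{equation}
It solves the first of Eqs.~\eqref{chi} exactly. In the second it leaves the remainder $2i\tau E(w_{n+1}-w_n)\hat\chi_1$, of modulus at most $e^GG^32^{-n}$. The evolution is unitary, so the exact solution with $\chi(0)=(1,0)$ stays within this distance of $\hat\chi$. Since $w_n(1)=0$ and $\chi$ is normalized, $\chi(1)$ is within twice this distance of $(e^{i\varphi},0)$, where
\begin{subequations}
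\begin{align}
\varphi&=-\tau\int_0^1E\,ds+\vartheta(u),\\
\vartheta(u)&=\int_0^1\kappa\,\frac{w_n(u)-w_n(-u)}{2i}\,ds .
\end{align}
\end{subequations}
The polynomial $\vartheta$ is odd and real, and $|\vartheta|\le G$ in the disk. The propagator of Eqs.~\eqref{chi} lies in SU(2), so it is equally close to $e^{i\varphi\sigma_z}$. Finally, $e^{-i\pi\sigma_y/4}=V$ in this plane. Enlarging $K$ if necessary, we obtain Eq.~\eqref{adiabatic}.

Now take $M=N=2^r$ and $n=\lceil\log_2(Kr/\epsilon)\rceil$. Run any $r$ admissible passages with the signs \eqref{signs} for $\alpha=\beta=1$, each for a time $Kn^2$. Each factor $e^{i\Theta}$ only changes the phase of the current Zak state, and the errors add. The total propagator $U$ therefore obeys
\begin{equation}\label{result1}
\Bigl\Vert U-\sum_xe^{i\phi_x}F_N\ket{Rx}\bra{x}\Bigr\Vert\le\epsilon
\end{equation}
for some phases $\phi_x$, and the duration is $O(r\log^2(r/\epsilon))$. This proves (i).

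\section{Removal of the adiabatic phases}

We now prove (ii) and (iii). We first show that the holonomy can be made exactly equal to the QFT, and then cancel the dynamical phases.

Let $N=2^r\ge2$ and $M=4N$, so that $m=r+2$. We write $x=4y+z$, where $0\le y<N$ labels the data and $0\le z<4$ labels two spectator qubits. The spectators may be in any state, even entangled with the data. The target is $F_N\otimes1_4$.

\paragraph*{Phase gates from closed loops.}
Let $\phi(x)=2x^2+c$ with integer $c$. The maps $t(x)=x+\phi(x)$ and $\eta(p)=p+1$ are triangular. Consider the four sweeps
\begin{equation}
\Lambda=W(1,\eta)^\dagger\,W(t^{-1},\eta)\,W(t^{-1},1)^\dagger\,W(1,1).
\end{equation}
With $p=Rx$, Eq.~\eqref{W} shows that the labels change as
\[
x\;\to\;p\;\to\;t(x)\;\to\;p-1\;\to\;x .
\]
The accumulated exponent of $\omega$ is
\[
-xp+t(x)p-t(x)(p-1)+x(p-1)=\phi(x).
\]
Hence
\begin{equation}\label{Lambda}
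\Lambda\ket{x}=\omega^{\phi(x)}\ket{x}.
\end{equation}
This is a Pancharatnam phase \cite{Pancharatnam}, given by the area of a rectangle in the discrete phase space.

\paragraph*{Exchange of bits.}
Let $\Pi$ exchange disjoint pairs of bits. An exchange consists of three controlled-NOT operations, so $\Pi=L\bar LL$. Here $L$ adds the lower bit of each pair to the higher one, and $\bar L$ does the opposite. Both $L$ and $L'=R\bar LR$ are triangular involutions. By Eq.~\eqref{W}, the two sweeps
\begin{equation}
Y_\Pi=W(L,L')^\dagger\,W(L,1)
\end{equation}
send $\ket{x}$ to a phase factor times $\ket{LRL'RLx}=\ket{\Pi x}$. This phase factor cancels when $Y_\Pi$ conjugates a diagonal matrix.

We use $\Pi=R$, and also $\Pi=R'$, the reversal of the $r$ highest bits. The eight sweeps $\Lambda_1=Y_R^\dagger\Lambda Y_R$ multiply $\ket{x}$ by $\omega^{\phi(Rx)}$. Define
\begin{subequations}
\begin{align}
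Q&=Y_{R'}^\dagger\,\Lambda_1Y_{R'}, & c&=0,\\
S&=W(1,1)\,\Lambda_1W(1,1)^\dagger, & c&=-M/8,
\end{align}
\end{subequations}
which take 12 and 10 sweeps, respectively. We have $RR'x=y+N\bar z$, where $\bar z$ is $z$ with its two bits exchanged. Since $N$ is even, $2(y+N\bar z)^2\equiv2y^2$ modulo $4N$. Therefore
\begin{equation}\label{QS}
Q\ket{x}=e^{i\pi y^2/N}\ket{x},\quad
S\ket{\tilde p}=e^{i\pi p^2/N-i\pi/4}\ket{\tilde p}.
\end{equation}

\paragraph*{The exact transform.}
For even $N$, the function $e^{-i\pi n^2/N}$ has period $N$, and its sum over a period is the Gauss sum $\sqrt N e^{-i\pi/4}$. Completing the square and comparing eigenvalues with Eq.~\eqref{QS}, we find
\begin{equation}
S=N^{-1/2}\sum_{n=0}^{N-1}e^{-i\pi n^2/N}X^{4n}.
\end{equation}
The operator $X^4$ shifts $y$ cyclically and leaves $z$ unchanged. Bluestein's identity $y^2+y'^2-(y'-y)^2=2yy'$ now gives
\begin{equation}\label{exact}
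QSQ=F_N\otimes1_4 .
\end{equation}
These 34 sweeps have the exact QFT as their holonomy, for all admissible values of the parameters.

\paragraph*{Dynamical phases.}
Reversing the sign of the Hamiltonian cancels dynamical phases on a closed path \cite{Jones}. Kiumi \cite{Kiumi} has shown that it also cancels the odd-order nonoscillatory corrections, and has used extrapolation in the run time to estimate Berry phases. Here the path is open and the cancellation must be coherent, so we traverse it an odd number of times with unequal durations. This is a form of composite adiabatic passage \cite{TGV}.

We assume that the same unknown $H(s)$ is reproduced in all passes of one composite passage, apart from its overall sign, its direction and a prescribed rescaling of time. Different composite passages may have unrelated errors.

Let $\mu=2n+1$ and $v_0=1/(8\mu)$, and let $T_\mu$ be the Chebyshev polynomial. The durations are obtained from the roots of
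\begin{equation}
P(v)=v^2[2T_\mu(v)-1]+v_0^2 .
\end{equation}
At the $\mu+1$ points $\cos(q\pi/\mu)$, $q=0,\ldots,\mu$, we have $T_\mu=(-1)^q$ and $|v|\ge1/\mu$. Hence $P$ alternates in sign there. Moreover $P(0)>0$, while $P(\pm2v_0)<0$ because $|T_\mu(v)|\le\mu|v|$. The central interval thus contains three roots, and each of the other $\mu-1$ intervals contains one. This accounts for all $\nu=2n+3$ roots $v_1,\ldots,v_\nu$. At a root $v_0^2\le3v_i^2$, so $1/(14\mu)<|v_i|<1$.

The polynomial $P$ has no linear term and no even powers above $v^2$. The first fact, and Newton's identities applied to the second, give
\begin{equation}\label{moments}
\sum_{i=1}^\nu v_i^{\,q}=0\quad\text{for } q=-1,1,3,\ldots,2n-1 .
\end{equation}
Set $\tau_i=2Kn^2/v_i$ and apply
\begin{equation}\label{echo}
\mathcal U=U(\tau_\nu)\,U(-\tau_{\nu-1})^\dagger\cdots U(-\tau_2)^\dagger\,U(\tau_1).
\end{equation}
The factor $U(-\tau)^\dagger$ is generated by the time-reversed pulses $\mathrm{sgn}(\tau)H(1-s)$, applied for a time $|\tau|$.

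Since $\Theta$ is odd in $\tau$, Eq.~\eqref{adiabatic} shows that $\mathcal U$ is within $\nu K2^{-n}$ of $V\exp[i\sum_i\Theta(\tau_i)]$. By Eq.~\eqref{moments}, the terms linear in $\tau$ cancel, and so do the terms of $\vartheta$ of degree below $2n+1$. Cauchy's estimate bounds the coefficient of $u^q$ in $\vartheta$ by $K(Kn^2)^q$. The remaining phase is thus at most $\nu K\sum_{q>2n}2^{-q}=\nu K4^{-n}$, and
\begin{equation}
\norm{\mathcal U-V}\le2\nu K2^{-n},\quad \sum_i|\tau_i|\le28\mu\nu Kn^2 .
\end{equation}
The adjoint sequence $\mathcal U^\dagger$ realizes $V^\dagger$ equally well.

We replace each of the $34(r+2)$ passages in Eq.~\eqref{exact} by its composite version and choose $n=O(\log(r/\epsilon))$ large enough. The total propagator and duration then satisfy
\begin{equation}\label{result2}
\norm{U-F_N\otimes1_4}\le\epsilon,\qquad T=O\bigl(r\log^4(r/\epsilon)\bigr).
\end{equation}
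This proves (ii). Without spectators, the same composite passages turn the phases in Eq.~\eqref{result1} into the fixed values $e^{i\phi_x}=\omega^{-x\,Rx}$.

\paragraph*{Two spectators are necessary.}
The following argument extends the determinant constraint noticed in Ref.~\cite{IV}. Let $N\ge4$, and let the ring have $N$ or $2N$ levels. Every holonomy \eqref{V} is a direct sum of plane rotations, so it has determinant 1. Its elements lie in the field $\mathbb Q(e^{i\pi/N})$, which contains $\sqrt2$. Any product of such holonomies and their inverses, in any order, shares both properties.

Suppose that such a product equals $e^{i\xi}F_N$ or $e^{i\xi}F_N\otimes1_2$. The matrix $F_N^2$ is the permutation $y\mapsto-y$, which consists of $N/2-1$ transpositions. Hence $(\det F_N)^2=-1$, and in both cases $e^{2iN\xi}=-1$. Then $e^{i\xi}$ is a primitive $4N$th root of unity, of degree $2N$ over $\mathbb Q$. But $e^{i\xi}/\sqrt N$ is a matrix element, so $e^{i\xi}$ lies in a field of degree $N$. This contradiction proves (iii).

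\section{Quantum phase estimation}

Phase estimation ends with an inverse QFT and a measurement, so the simple scheme (i) is sufficient for it. Running its pulses backward in time gives the factors $U(-\tau)^\dagger\approx e^{i\Theta(\tau)}V^\dagger$. Their product maps $\ket{\tilde p}$ to $\ket{Rp}$ times a phase factor. If the result is read in reverse bit order, its distribution differs from the ideal one by at most $\epsilon$ in total variation, for every input state. Neither spectators nor sign reversals are needed. Scheme (ii) serves when the column phases and the ordering matter, as they do when $F_N$ acts on a superposition within a coherent algorithm.

\section{Implementations}

\paragraph*{Four-state system.}
For $N=4$, scheme (i) uses
\begin{subequations}
\begin{align}
A_0&=\mathrm{diag}(1,1,-1,-1),\qquad B_0=X^2,\\
A_1&=\mathrm{diag}(1,-1,1,-1),\\
B_1&=\tfrac12[(1+i)X+(1-i)X^\dagger].
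\end{align}
\end{subequations}
The linkage of $B_1$ is the closed loop of Ref.~\cite{TV}, operated at a degenerate point that is excluded there. The holonomy maps $\ket0,\ket1,\ket2,\ket3$ to $\ket{\tilde0},-\ket{\tilde2},-\ket{\tilde1},-i\ket{\tilde3}$.

\paragraph*{Larger rings.}
For $\beta=1$ the eigenvalues of $B_j$ form a square wave. Its nonzero couplings are
\begin{equation}
c_{n\ell}=\frac{2}{k(1-e^{i\pi n/k})},\qquad n=1,3,\ldots,2k-1 .
\end{equation}
Their squared moduli sum to 1, and their moduli sum to $O(j+1)$, because $\sin(\pi n/2k)\ge n/k$ for $n\le k$. In scheme (ii) only $\beta=1$, $\eta$ and $L'$ occur. Every circulant is then a square wave, a displaced square wave, or a product of two square waves. The more complicated sign patterns are confined to the detunings.

\paragraph*{Interaction time.}
For the nearest-neighbor ring suggested in Ref.~\cite{TV}, the slowness is unavoidable for any pulse shapes. The mean distance from the initial level grows at a rate of at most $2\max|c_1|$ and must reach $(1-2\epsilon)N/4$. Hence $T\ge(1-2\epsilon)N/(8\max|c_1|)$.

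Our speedup persists if the long-range couplings are charged by their total strength $J=\max_{t,x}\sum_{x'\ne x}|H_{x'x}|$. The error-free pulses \eqref{example} have $J=O(r)$ in scheme (i) and $J=O(r^2)$ in scheme (ii), so $JT$ is polynomial in $r$. Conversely, for any Hamiltonian the sum of the moduli of the amplitudes grows at most as $e^{Jt}$. It must rise from 1 to at least $(1-\epsilon)\sqrt N$, which requires $JT\ge\ln[(1-\epsilon)\sqrt N]$.

\paragraph*{Broken symmetry.}
An arbitrary perturbation of norm $\zeta$ changes the propagator by at most $\zeta T$. Perturbations of size $\epsilon/\mathrm{polylog}(N/\epsilon)$ are therefore tolerated even if they violate all our assumptions. In the nondegenerate scheme, a circulant perturbation of relative size $O(1/N)$ can already reverse the order of two final eigenvalues.

\paragraph*{Other dimensions.}
The protected gaps extend to any $N$. Consider a ring of $N=k\nu\ell$ levels, with positive integers $k$, $\ell$ and $\nu\ge2$. Let $H=fD+gC$, with $f,g\ge0$, $d(x)=\lfloor x/\ell\rfloor\bmod\nu$ and $\lambda(p)=\lfloor p/k\rfloor\bmod\nu$. The residues $x\bmod\ell$ and $p\bmod k$ are conserved and label blocks of dimension $\nu$. In each block,
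\begin{equation}
H+f=X^{-\ell}HX^{\ell}+f\nu P_0,
\end{equation}
where $P_0$ projects onto the highest eigenvector of $D$. Weyl's interlacing inequality for a rank-one perturbation shows that consecutive eigenvalues of $H$ differ by at least $f$. This is the mechanism of level repulsion in the Lax matrix of the Sutherland model \cite{Ruijsenaars}. Using $Z^k$ instead of $X^\ell$ gives the bound $g$.

All gaps within a block are thus at least $\max(f,g)$, while the spectral width is at most $(\nu-1)(f+g)$. We apply one such passage for each prime factor $\nu$ of $N$, with $k$ the product of the factors already used. In the adiabatic limit this gives the QFT up to phases and digit reversal, with relative gaps set by the largest prime factor rather than by $N$. We do not remove the phases in this case.

\section{Conclusions}

Degenerate circulant Hamiltonians retain the symmetry protection of the Fourier modes without the small gaps of a nondegenerate spectrum. They produce the QFT on $N=2^r$ states in a time that is nearly linear in $r$. Because each passage reduces to real two-state problems, its geometric phases are fixed by sign patterns. Closed loops of passages then supply all the phases of the exact transform, and two spectator qubits are necessary and sufficient for this.

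These gains have a price. The single interaction step becomes a sequence of $O(r)$ passages, and the couplings are long-ranged. On a register of qubits they are many-body operators, so we claim no improvement in gate complexity. Scheme (ii) also relies on reproducible pulses, sign reversal and accurate ratios of durations, and its constants have not been optimized. It remains open whether the same protection can be obtained with few-body interactions.

\end{document}
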